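\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\gh}{\mathfrak h}
\newcommand{\EE}{\mathrm H}
\newcommand{\sm}{\mathsf m}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cas}{cas}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Area law for interacting matter]{The area law for entropies of interacting Fermi gases and Coulomb matter at positive temperature}
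\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entanglement entropy, area law, interacting Fermi gas, Coulomb systems, stability of matter}
\subjclass[2020]{Primary 82B10, 81V70; Secondary 81P42, 82B21}

\begin{abstract}
We prove the area law for the thermal entanglement entropy (the mutual information) of interacting particles in continuous space. The main result concerns electrons and nuclei with Coulomb forces, or the electron gas, in three dimensions. At every density and every temperature $T>0$, the entanglement entropy of a region of size $\alpha$ lies between two positive multiples of $\alpha^2$, uniformly in the size of the whole system. The upper bound is $C\alpha^2/T$ for small $T$. There is no ultraviolet cut-off, and no assumption on screening, on the decay of correlations or on the absence of phase transitions. We obtain the same result for Fermi gases with repulsive finite-range forces in any dimension. As applications we show that the local entropy differs from its thermodynamic value by a surface term, and we prove two-term asymptotics for slabs. For particles in the continuum such results were known for ideal gases.
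\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the thermal equilibrium state $\rho$, at temperature $T>0$, of non-relativistic particles with the Hamiltonian
\begin{equation}\label{H:eq}
H=K+W,\qquad K=-\sum_j\frac{\Delta_j}{2m_j},\qquad W=\sum_{i<j}w_{ij}(x_i-x_j).
\end{equation}
The particles move on the torus $\T=\R^d/L\Z^d$, and all our bounds are independent of $L$. For $A\subset\T$ let $\rho_A$ be the reduced state on the Fock space over $A$, and let $S$ be the von Neumann entropy. We study the \textit{local entropy} $S(\rho_A)$ and the mutual information
\begin{equation}\label{EE:eq}
\EE(T;A):=S(\rho_A)+S(\rho_{A^c})-S(\rho),\qquad A^c=\T\setminus A.
\end{equation}
As in \cite{LSS17}, we call \eqref{EE:eq} the thermal \textit{entanglement entropy} (EE). We take $A=\alpha\Lambda$ with a fixed region $\Lambda$ and a large parameter $\alpha$. The three terms in \eqref{EE:eq} are of volume order. The \textit{area law} asserts that their combination is only of order $\alpha^{d-1}$.

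For free fermions, $W=0$, the problem reduces to trace formulas for Wiener--Hopf operators, and it is well understood. At $T=0$ the EE grows like $\alpha^{d-1}\log\alpha$, see \cite{GK,LSS14}. For $T>0$, H.~Leschke, A.V.~Sobolev and W.~Spitzer \cite{LSS16,LSS17} proved the bound\footnote{The letters $C$ and $c$ stand for positive constants that may change from line to line. Their dependence on the data is described in Remark \ref{uniform:rem}.}
\begin{equation}\label{free:eq}
\EE(T;\alpha\Lambda)\le C\alpha^{d-1}(|\log T|+1),\qquad \alpha T\ge1,
\end{equation}
for all R\'enyi entropies, and they found the asymptotics for $d=1$. The low-temperature asymptotics for $d\ge2$ are due to A.V.~Sobolev \cite{Sob17}. External potentials have been treated at $T=0$, see e.g.\ \cite{MS,MZ}. All these works use the fact that the state is quasi-free. For interacting Fermi gases there are physical predictions, see B.~Swingle \cite{Sw}, but we know of no proof of an area law in the continuum.

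On a lattice more is known. M.~Wolf, F.~Verstraete, M.~Hastings and J.I.~Cirac \cite{WVHC} compared the free energies of $\rho$ and $\rho_A\otimes\rho_{A^c}$, and concluded that $\EE\le2\|H_\partial\|/T$, where $H_\partial$ is the part of the Hamiltonian that couples $A$ to $A^c$. The dependence on $T$ was studied further in \cite{KAA,ABHHT}. M.~Lemm and O.~Siebert \cite{LS} extended the argument to lattice bosons. D.~Kim, T.~Kuwahara and K.~Saito \cite{KKS} treated lattice systems with power-law interactions, at high temperature or under a clustering hypothesis.

Ordinary matter consists of electrons and nuclei with Coulomb forces. Its stability \cite{DL,LT} and the existence of its free energy per unit volume \cite{LL,HLS} are classical results. An area law for it has to overcome three obstacles.

\begin{enumerate}
\item \textbf{Unbounded kinetic energy.} A sharp cut costs infinite kinetic energy, so $\rho_A\otimes\rho_{A^c}$ cannot serve as a trial state.
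\item \textbf{Singular attraction.} The Coulomb energy is controlled by the kinetic energy only after cancellations between charges of opposite signs. The pair potentials cannot be replaced by their absolute values, even at short distances.
\item \textbf{Long range.} Summed in absolute value, the interaction across the boundary is of order $\alpha^5$ or more. One cannot rely on screening, since matter may crystallise. If an ionic crystal is cut along a charged plane and the two halves are decorrelated, one expects an energy cost of volume order.
\end{enumerate}

Our main result is that the area law holds nevertheless. For Coulomb systems in $d=3$, at any density and for $0<T\le T_0$ with arbitrary $T_0$,
\begin{equation}\label{main:eq}
c\,\alpha^2\le \EE(T;\alpha\Lambda)\le C\,T^{-1}\alpha^2 .
\end{equation}
For Fermi gases with repulsive finite-range forces, of any strength and in any dimension, the same holds with $\alpha^{d-1}$ in place of $\alpha^2$. The lower bound is valid even for the relative entropy of entanglement, so the correlations are not merely classical. The order in $\alpha$ is thus sharp. We do not claim this for the order in $T$: the factor $T^{-1}$ is that of \cite{WVHC}, and we do not recover the logarithm in \eqref{free:eq}. We consider only the von Neumann entropy.

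The paper has two parts.

\textbf{Part 1: Sections \ref{est:sect}--\ref{proof:sect}.} The results are stated in Section \ref{results:sect}, and the upper bounds are proved in Sections \ref{short:sect}--\ref{proof:sect}. As in \cite{WVHC}, we use the variational principle, but with different trial states. First we remove the particles in a boundary layer by a smooth localisation. This deals with obstacle (1), and it suffices for finite-range repulsion. In the Coulomb case we put the same numbers of particles back, cell by cell, in a standard state. Only dipoles are created in this way, and their energy is of surface order. We then measure, with finite precision, the charges in boxes of all dyadic sizes $r$ along the boundary, and decouple the two sides \textit{conditionally on the outcome}. There are $O(\alpha^2r^{-2})$ boxes of size $r$, and each costs $O(r^{5/3})$ in energy and entropy. Since $5/3<2$, the total is $O(\alpha^2)$.

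Several ingredients have precedents. Localisation in Fock space is taken from \cite{DG,HLS,Lew}. Conditioning on a measurement is a known way to justify product approximations, see \cite{BH}. The low-rank structure of the Coulomb kernel on each scale is the basis of the fast multipole method \cite{GR}, and the refilling of the layer resembles the screening procedure for classical Coulomb gases \cite{RS}.

\textbf{Part 2: Sections \ref{lower:sect}--\ref{local:sect}.} Here we prove the lower bound and turn to the local entropy. We show that it exceeds its thermodynamic value by at most $C\alpha^{d-1}/T$. For slabs in the thermodynamic limit we obtain two-term asymptotics with a finite, non-zero surface coefficient. For $d=1$ this extends the form of the asymptotics in \cite[Theorem 10.2]{LSS17}, for one interval and fixed $T$, to interacting fermions.

The Appendix contains the version of the stability of matter that we need.

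\section{Estimates}\label{est:sect}

\subsection{Entropy inequalities}
There are finitely many species of particles, labelled by $s$. Each is fermionic or bosonic and has a mass $m_s>0$. Spin components count as different species. The one-particle space $\gh$ is the direct sum of one copy of $L^2(\T)$ for each species, and $\CF(\gh)$ is the corresponding Fock space. We write $N_s$ for the number operators and $N=\sum_sN_s$. Unless stated otherwise, states are density operators that commute with every $N_s$. Expectations in a state $\omega$ are denoted by $\lu\,\cdot\,\ru_\omega$, and the index is omitted for the equilibrium state.

We use the following standard facts, see \cite{We}. For strong subadditivity see \cite{LR}, and \cite{AM,HLS} for Fock spaces. The symbol $\sh(z)$ denotes the Shannon entropy of a discrete random variable $z$.

\begin{prop}\label{entropy:prop}
Suppose that all entropies below are finite.
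\begin{enumerate}
\item For a state on $\CF(\gh_1\oplus\gh_2\oplus\gh_3)$ and its restrictions,
\[
|S(\omega_{12})-S(\omega_1)|\le S(\omega_2),\qquad S(\omega_{123})+S(\omega_2)\le S(\omega_{12})+S(\omega_{23}).
\]
\item If $\omega_z$ depends on a discrete random variable $z$, then $\E S(\omega_z)\ge S(\E\omega_z)-\sh(z)$.
\item If $M_y=M_y^*$ and $\sum_yM_y^2=1$, then $S(\sum_yM_y\omega M_y)\ge S(\omega)$.
\item If $\rho=e^{-H/T}/\tr e^{-H/T}$, then $T\bigl(S(\omega)-S(\rho)\bigr)\le\lu H\ru_\omega-\lu H\ru_\rho$ for every state $\omega$ of finite energy on the same space.
\end{enumerate}
\end{prop}

Let $\eta(t):=(1+t)\log(1+t)-t\log t$. This is the largest entropy of a random variable with values in $\{0,1,2,\dots\}$ and mean $t$. The function $\eta$ is increasing and concave, and
\begin{equation}\label{eta:eq}
\eta(t)\le C\sqrt t,\qquad \eta(t)\le\lambda t-\log(1-e^{-\lambda}),\quad\lambda>0.
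\end{equation}
Splitting an integer-valued random variable $y$ into its positive and negative parts, we get
\begin{equation}\label{shannon:eq}
\sh(y)\le2\eta(\E|y|)\le C(\E|y|)^{1/2}.
\end{equation}
If $\omega$ has the one-particle density matrix $\gamma$, then
\begin{equation}\label{gauss:eq}
S(\omega)\le\tr\eta(\gamma),
\end{equation}
because $S(\omega)$ does not exceed the joint entropy of the occupation numbers in an eigenbasis of $\gamma$.

\subsection{Localisation in Fock space}
We recall a construction from \cite{DG,HLS,Lew}. Let $J_1,\dots,J_n$ be real functions on $\T$ with $\sum J_\ell^2=1$. The second quantisation of the isometry $\phi\mapsto(J_1\phi,\dots,J_n\phi)$ carries a state $\omega$ into a state on $\CF(\gh)^{\otimes n}$ with the same entropy. Its $\ell$-th marginal depends only on $J_\ell$ and is denoted by $\omega_{J_\ell}$. This marginal lives on the Fock space over $\supp J_\ell$ and has the one-particle density matrix $J_\ell\gamma J_\ell$. In particular, $\omega_A=\omega_{\chi_A}$. On the level of positions, each particle independently receives the \textit{label} $\ell$ with probability $J_\ell(x)^2$, where $x$ is its position.

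If $\omega$ is translation invariant, we put $\se(\omega):=L^{-d}\lu K+N\ru_\omega$. The particle density and the kinetic energy density are then constant. Hence for real Lipschitz $J$,
\begin{equation}\label{ims:eq}
\lu K\ru_{\omega_J}\le L^{-d}\|J\|_2^2\,\lu K\ru_\omega+C\se(\omega)\|\nabla J\|_2^2 .
\end{equation}

Fix once and for all a real function $\theta\in C_0^\infty(-3/4,3/4)$ with
\begin{equation}\label{theta:eq}
\sum_{n\in\Z}\theta(t-n)^2=1,\qquad t\in\R.
\end{equation}
Choose $a\in[1,2]$ such that $L/a$ is an integer, and tile $\T$ with cubes $Q_c$ of side $a$ centred at the points $c\in a\Z^d/L\Z^d$. We call them \textit{cells}, and write $tQ_c$ for the concentric cube of side $ta$. Put
\[
j_c(x):=\prod_{i=1}^d\theta\bigl((x_i-c_i)/a\bigr).
\]
Then $\sum_cj_c^2=1$ and $\supp j_c\subset\frac32Q_c$. On $\frac12Q_c$ all the other functions $j_{c'}$ vanish.

\begin{lem}\label{local:lem}
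Let $\omega$ be translation invariant. Suppose that $|J|\le1$ and that $J$ vanishes outside a union of $n$ cells. Then for every $\eps>0$,
\[
S(\omega_J)\le\tr\eta(J\gamma J)\le n\bigl(\eps\,\se(\omega)+C_\eps\bigr).
\]
\end{lem}

\begin{proof}
Let $\chi$ be the indicator function of the $n$ cells. The eigenvalues of $J\gamma J$ do not exceed those of $\chi\gamma\chi$. Let $\{\phi_m\}$ be the Neumann eigenfunctions of all these cells, for all species, and let $\lambda_m$ be the eigenvalues. By the monotonicity and concavity of $\eta$,
\[
\tr\eta(J\gamma J)\le\tr\eta(\chi\gamma\chi)\le\sum_m\eta\bigl((\phi_m,\gamma\phi_m)\bigr).
\]
The restriction of an $H^1(\T)$-function to a cell belongs to the Neumann form domain. Therefore $\sum_m(1+\lambda_m)(\phi_m,\gamma\phi_m)\le Cn\,\se(\omega)$. It remains to use \eqref{eta:eq} with $\lambda=\eps(1+\lambda_m)/C$, and \eqref{gauss:eq}.
\end{proof}

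\section{Results for interacting systems}\label{results:sect}

\subsection{Definitions}
The following assumptions are in force from now on.

\begin{cond}\label{domain:cond}
The set $\Lambda$ is contained in the unit ball of $\R^d$. It is a non-empty finite union of Lipschitz domains (intervals, if $d=1$) with disjoint closures. The parameters satisfy $\alpha\ge1$, $L\ge20\alpha$ and $0<T\le T_0$. We regard $A:=\alpha\Lambda$ as a subset of $\T$.
\end{cond}

We consider two classes of systems. In both the equilibrium state is translation invariant.

\begin{cond}[Repulsive Fermi gas]\label{short:cond}
Let $d\ge1$, and let all species be fermionic. The pair potentials in \eqref{H:eq} are even measurable functions with values in $[0,\infty]$. They depend only on the two species and vanish for $|x|\ge1/2$. The state $\rho$ is proportional to $\exp\bigl(-(H-\sum_s\mu_sN_s)/T\bigr)$, with fixed $\mu_s\in\R$.
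\end{cond}

The value $1/2$ only fixes the unit of length. Hard cores are allowed, and $H$ is defined by its quadratic form.

For the second class let $d=3$, and let $G$ be the periodic Coulomb potential,
\[
G(x):=\frac{4\pi}{L^3}\sum_{k\ne0}\frac{e^{ik\cdot x}}{|k|^2},\qquad k\in\frac{2\pi}L\Z^3 .
\]
Fourier coefficients are normalised as $\hat f(k)=\int_\T f(x)e^{-ik\cdot x}dx$.

\begin{cond}[Coulomb matter]\label{coulomb:cond}
Let $d=3$. The species $s$ has a charge $e_s\in\R$, and every species with $e_s<0$ is fermionic. The pair potentials are $w_{ij}=e_ie_jG$, where $e_j$ is the charge of the $j$-th particle. The particle numbers are fixed and satisfy $N_s\le\varrho_0L^3$. The state $\rho$ is proportional to $e^{-H/T}$ on the subspace with these particle numbers.
\end{cond}

Neutral mixtures of electrons and nuclei, fermionic or bosonic, satisfy this condition. Since $G$ has mean zero, any net charge is compensated by a uniform background. Thus the electron gas (jellium) is included as well.

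\subsection{Upper and lower bounds}

\begin{thm}\label{short:thm}
Under Condition \ref{short:cond},
$\EE(T;\alpha\Lambda)\le CT^{-1}\alpha^{d-1}$.
\end{thm}

The next theorem is the main result of the paper.

\begin{thm}\label{coulomb:thm}
Under Condition \ref{coulomb:cond},
$\EE(T;\alpha\Lambda)\le CT^{-1}\alpha^2$.
\end{thm}

A state is \textit{even} if it commutes with the fermionic parity. A state on $\CF(\gh_1)\otimes\CF(\gh_2)$ is called \textit{separable} if it lies in the closed convex hull of the products of even states. This is the usual notion in the presence of fermions, see \cite{BCW}. The \textit{relative entropy of entanglement} is
\[
\mathrm E(T;A):=\inf_\sigma S(\rho\,\|\,\sigma),
\]
where $\sigma$ runs over the states that are separable with respect to $A$ and $A^c$. The choice $\sigma=\rho_A\otimes\rho_{A^c}$ shows that $\mathrm E\le\EE$.

\begin{thm}\label{lower:thm}
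Let Condition \ref{short:cond} or \ref{coulomb:cond} be satisfied. Suppose that some fermionic species has density at least $\varrho_1>0$. Then
\[
\EE(T;\alpha\Lambda)\ge\mathrm E(T;\alpha\Lambda)\ge c\,\alpha^{d-1}.
\]
\end{thm}

\begin{rem}\label{uniform:rem}
All constants are independent of $L$, $\alpha$ and $T$. They may depend on $d$, $\Lambda$, $T_0$, the masses, the charges, and on $\mu_s$, $\varrho_0$, $\varrho_1$. In Theorem \ref{short:thm} they do not depend on the pair potentials.
\end{rem}

\section{Proof of Theorem \ref{short:thm}: the case of short-range forces}\label{short:sect}

We divide the cells into three classes:
\[
\CC_1:=\{c:2Q_c\subset A\},\qquad\CC_2:=\{c:2Q_c\subset A^c\},
\]
and $\CC_0$ consists of the remaining cells. For $c\in\CC_0$ the cube $2Q_c$ meets $\partial A$, so $\#\CC_0\le C\alpha^{d-1}$. Define
\[
J_\ell:=\Bigl(\sum_{c\in\CC_\ell}j_c^2\Bigr)^{1/2},\qquad\rho_\ell:=\rho_{J_\ell},\qquad\ell=1,2.
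\]
The supports of $J_1$ and $J_2$ lie in $A$ and $A^c$ respectively, at distance at least $1/2$ from each other. Both functions are Lipschitz, with $|\nabla J_\ell|^2\le\sum_c|\nabla j_c|^2\le C$. Outside the cubes $\frac32Q_c$, $c\in\CC_0$, we have $J_1=\chi_A$ and $J_2=\chi_{A^c}$.

\begin{lem}\label{cut:lem}
Let $\rho$ be translation invariant, with $\se(\rho)\le C$. Then
\begin{align}
\EE(T;A)&\le S(\rho_1)+S(\rho_2)-S(\rho)+C\alpha^{d-1},\label{cutS:eq}\\
\lu K\ru_{\rho_1}+\lu K\ru_{\rho_2}&\le\lu K\ru+C\alpha^{d-1}.\label{cutK:eq}
\end{align}
\end{lem}

\begin{proof}
Put $J_1':=(\chi_A-J_1^2)^{1/2}$. We localise $\rho_A$ with $J_1$ and $J_1'$ and use subadditivity:
\[
S(\rho_A)\le S(\rho_1)+S(\rho_{J_1'}).
\]
The function $J_1'$ vanishes outside $C\alpha^{d-1}$ cells, so the last term is at most $C\alpha^{d-1}$ by Lemma \ref{local:lem}. The same argument applies to $A^c$, and \eqref{cutS:eq} follows. The bound \eqref{cutK:eq} is a consequence of \eqref{ims:eq}.
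\end{proof}

\begin{proof}[Proof of Theorem \ref{short:thm}]
We first check that $\se(\rho)\le C$. Proposition \ref{entropy:prop}(4), with the vacuum as the trial state, gives $\lu K\ru\le TS(\rho)+C\lu N\ru$, since $W\ge0$. By the Pauli principle, $\lu N\ru\le\eps\lu K\ru+C_\eps L^d$. By Lemma \ref{local:lem} with $J=1$, the entropy $S(\rho)$ satisfies the same bound. Taking $\eps$ small we get the claim.

Now take the trial state $\omega=\rho_1\otimes\rho_2$. There is no interaction between the supports of $J_1$ and $J_2$, and $W\ge0$. Hence $\lu W\ru_\omega\le\lu W\ru$. Moreover, $|\lu N_s\ru_\omega-\lu N_s\ru|\le C\alpha^{d-1}$. Together with \eqref{cutK:eq} and Proposition \ref{entropy:prop}(4) this shows that
\[
T\bigl(S(\rho_1)+S(\rho_2)-S(\rho)\bigr)\le C\alpha^{d-1}.
\]
The theorem follows from \eqref{cutS:eq}.
\end{proof}

\section{Estimates for Coulomb systems}\label{coulomb:sect}

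In this section and the next, Condition \ref{coulomb:cond} is assumed.

\subsection{Preliminary bounds}
Let $\nu:=\sum_je_j\delta_{x_j}$ be the charge distribution. We write $\nu(f)=\int f\,d\nu$ and
\[
\sm(k):=L^{-6}\lu|\hat\nu(k)|^2\ru,\qquad\Gamma(k):=|k|^{-2}(1+|k|^2)^{-1}.
\]
By translation invariance, for smooth $f$,
\begin{equation}\label{spectral:eq}
\lu|\nu(f)|^2\ru=\sum_k|\hat f(-k)|^2\,\sm(k).
\end{equation}

We shall twice use the following observation. Since $\hat G\ge0$, we have $\iint G(x-y)|\gamma(x,y)|^2dxdy\ge0$ for every density matrix $\gamma\ge0$. So the exchange energy of a Slater determinant is non-positive.

\begin{lem}\label{apriori:lem}
We have $\se(\rho)\le C$, $|\lu W\ru|\le CL^3$, and
\begin{equation}\label{apriori:eq}
\sum_{k\ne0}\Gamma(k)\sm(k)\le C,\qquad\sum_k(1+|k|^2)^{-2}\sm(k)\le C.
\end{equation}
\end{lem}

\begin{proof}
Fill the lowest plane waves with the fermions, and put the bosons in the constant orbital. This state has kinetic energy at most $CL^3$. Its interaction energy is non-positive, because $\int G=0$. By Proposition \ref{entropy:prop}(4) and Lemma \ref{local:lem},
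\[
\lu K\ru+\lu W\ru\le TS(\rho)+CL^3\le\tfrac14\lu K\ru+CL^3 .
\]
By Proposition \ref{stab:prop},
\[
\lu W\ru\ge cL^3\sum_{k\ne0}\Gamma(k)\sm(k)-\tfrac14\lu K\ru-CL^3 .
\]
These two inequalities give all the claims but the last. The last one follows from $\Gamma(k)\ge(1+|k|^2)^{-2}$ and $\sm(0)\le C$.
\end{proof}

We next split the potential. Let $\kappa\ge0$ be a smooth radial function on $\R^3$ with integral one, supported in $|x|\le1/10$. Put $\kappa_r:=r^{-3}\kappa(\cdot/r)$ and
\[
G_0:=|x|^{-1}-|x|^{-1}*\kappa,\qquad G_\infty:=G-G_0,\qquad G^{(r)}:=G*\kappa_r .
\]
By Newton's theorem $G_0$ is supported in $|x|\le1/10$, so it can be viewed as a function on $\T$. It satisfies $|\partial^\beta G_0(x)|\le C_\beta|x|^{-1-|\beta|}$. For $k\ne0$ the Fourier coefficients of $G^{(r)}$ are $4\pi\hat\kappa(rk)|k|^{-2}$, and $G_\infty-G^{(1)}$ is a constant of size $O(L^{-3})$.

\begin{lem}\label{field:lem}
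For $1\le r\le L$ and all $x\in\T$,
\begin{align}
|\partial^\beta G^{(r)}(x)|&\le C_\beta r^{-1-|\beta|},\label{Gr:eq}\\
\lu|\partial^\beta G^{(r)}*\nu(x)|^2\ru^{1/2}&\le C_\beta r^{1-|\beta|},\qquad|\beta|\ge1.\label{field:eq}
\end{align}
\end{lem}

\begin{proof}
The left-hand side of \eqref{Gr:eq} is at most $4\pi L^{-3}\sum_{k\ne0}|k|^{|\beta|-2}|\hat\kappa(rk)|$. This is $r^{-1-|\beta|}$ times a bounded Riemann sum. For \eqref{field:eq} we use \eqref{spectral:eq}, \eqref{apriori:eq} and the inequality
\[
|k|^{2|\beta|-4}|\hat\kappa(rk)|^2\le C_\beta r^{2-2|\beta|}\Gamma(k).\qedhere
\]
\end{proof}

Let $W=W_0+W_\infty$ be the splitting of $W$ that corresponds to $G=G_0+G_\infty$. For charge distributions $\lambda,\lambda'$ put
\[
D(\lambda,\lambda'):=\iint G(x-y)\,d\lambda(x)\,d\lambda'(y),
\]
and define $D_0$, $D_\infty$ in the same way. Then
\begin{equation}\label{self:eq}
W_\infty=\tfrac12D_\infty(\nu,\nu)-\tfrac12G_\infty(0)\sum_je_j^2,\qquad|G_\infty(0)|\le C.
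\end{equation}
Since $\lu D_\infty(\nu,\nu)\ru=L^3\sum_k\hat G_\infty(k)\sm(k)$, Lemma \ref{apriori:lem} gives $|\lu W_\infty\ru|\le CL^3$. Consequently,
\begin{equation}\label{W0:eq}
|\lu W_0\ru|\le CL^3 .
\end{equation}

\subsection{Labelled particles}
Let the positions $x_j$ be distributed according to $\rho$. Assign each particle independently to a cell $c$, with probability $j_c(x_j)^2$. Expectation on this probability space is denoted by $\E$, and $\|X\|_{\E}:=(\E|X|^2)^{1/2}$.

Let $\nu_c$ be the charge distribution of the particles assigned to $c$, and put $\nu_\ell:=\sum_{c\in\CC_\ell}\nu_c$ for $\ell=0,1,2$. These variables have the same joint law as the charge distributions of the labels in the localisation with the functions
\begin{equation}\label{partition:eq}
J_1,\qquad J_2,\qquad j_c\quad(c\in\CC_0).
\end{equation}

\begin{lem}\label{cell:lem}
For every cell $c$ and every smooth $f$, $\|\nu_c(f)\|_\E\le C\|f\|_{C^2(2Q_c)}$.
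\end{lem}

\begin{proof}
The assignments are independent given the positions. Hence
\[
\E|\nu_c(f)|^2\le\lu|\nu(j_c^2f)|^2\ru+C\int j_c^2|f|^2 .
\]
The Fourier coefficients of $j_c^2f$ are bounded by $C\|f\|_{C^2(2Q_c)}(1+|k|^2)^{-1}$. Now use \eqref{spectral:eq} and \eqref{apriori:eq}.
\end{proof}

\subsection{A multi-scale expansion of the exterior potential}
The next lemma describes the potential that the outer particles create inside $A$. Let $r_*$ be the power of two with $\alpha\le r_*<2\alpha$. For $p\in\Z^3$ we write $[p]:=1+|p|$.

\begin{lem}\label{expansion:lem}
For each $r\in\{1,2,4,\dots,r_*\}$ there is a set $\mathcal B_r$ with at most $C(\alpha/r)^2$ elements such that the following holds. There are non-random real functions $f_m\in C^\infty(\T)$ and random variables $X_*$, $X_m$, indexed by $m=(r,b,p)$ with $b\in\mathcal B_r$, $p\in\Z^3$, for which
\begin{equation}\label{expansion:eq}
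G_\infty*\nu_2=X_*+\sum_mX_mf_m\qquad\text{on }A,
\end{equation}
and
\begin{equation}\label{coeff:eq}
\|X_m\|_\E\le Cr^2[p]^{-20},\qquad\|\nabla f_m\|_2^2\le Cr[p]^2,\qquad\|\nu_1(f_m)\|_\E\le Cr^3[p]^2 .
\end{equation}
\end{lem}

\begin{proof}
The function $\psi:=|x|^{-1}*(\kappa_1-\kappa_2)$ is smooth and supported in $|x|\le1/5$. Put $\psi_r:=r^{-1}\psi(\cdot/r)$. Comparing Fourier coefficients we see that
\[
G_\infty=\sum_{r<r_*}\psi_r+G^{(r_*)}+\mathrm{const}.
\]
Define $\Phi_r:=\psi_r*\nu_2$ for $r<r_*$, and
\[
\Phi_{r_*}:=G^{(r_*)}*\nu_2-G^{(r_*)}*\nu_2(0).
\]
Then $G_\infty*\nu_2=X_*+\sum_r\Phi_r$, where $X_*$ does not depend on $x$. We claim that
\begin{equation}\label{Phi:eq}
\|\partial^\beta\Phi_r(x)\|_\E\le C_\beta r^{2-|\beta|}\qquad\text{for all }\beta\text{ and }|x|\le10\alpha .
\end{equation}

If $r<r_*$, then at most $Cr^3$ cells contribute to $\partial^\beta\Phi_r(x)$. By Lemma \ref{cell:lem} each contributes at most $Cr^{-1-|\beta|}$.

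If $r=r_*$ and $|\beta|\ge1$, write $\nu_2=\nu-(\nu_0+\nu_1)$. The contribution of $\nu$ is bounded by \eqref{field:eq}. The measure $\nu_0+\nu_1$ involves at most $C\alpha^3\le Cr^3$ cells, and we use \eqref{Gr:eq} and Lemma \ref{cell:lem}. The case $\beta=0$ follows by integrating the gradient from the origin. This proves \eqref{Phi:eq}.

Now let $\varphi_b(x):=\prod_i\theta(x_i/r-b_i)^2$, $b\in\Z^3$. These functions form a partition of unity. Let $\mathcal B_r$ consist of those $b$ for which $\supp\varphi_b$ contains a point of $A$ at distance at most $r$ from $\partial A$. As $\Lambda$ is Lipschitz, $\#\mathcal B_r\le C(\alpha/r)^2$. Moreover,
\[
\Phi_r=\sum_{b\in\mathcal B_r}\varphi_b\Phi_r\qquad\text{on }A.
\]
For $r<r_*$ this holds because $\Phi_r$ vanishes at distance greater than $r/5$ from $A^c$. For $r=r_*$ it holds because all points of $A$ are within distance $r$ of $\partial A$.

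We expand $\varphi_b\Phi_r$ on the cube of side $2r$ centred at $rb$ in the orthogonal basis $\cas(\pi p\cdot x/r)$, where $\cas=\cos+\sin$. Let $X_m$ be the coefficients. Integration by parts and \eqref{Phi:eq} give the first bound in \eqref{coeff:eq}. Fix a smooth function $\zeta$, supported in $(-1,1)^3$ and equal to one on $[-3/4,3/4]^3$, and put
\[
f_m(x):=\zeta(x/r-b)\cas(\pi p\cdot x/r).
\]
Since $L\ge20\alpha$, this is a function on $\T$, and \eqref{expansion:eq} holds. The second bound in \eqref{coeff:eq} is immediate. The third follows from Lemma \ref{cell:lem}, since $\|f_m\|_{C^2}\le C[p]^2$ and the support of $f_m$ meets at most $Cr^3$ cubes $2Q_c$.
\end{proof}

\section{Proof of Theorem \ref{coulomb:thm}: the case of Coulomb forces}\label{proof:sect}

\subsection{The trial states}
Put $Y_m:=\nu_1(f_m)$ and
\[
\eps_m:=r^{-1/3}[p]^{10},\qquad m=(r,b,p).
\]
By \eqref{coeff:eq}, each of the three quantities
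\[
\eps_m\|X_m\|_\E,\qquad\eps_m^{-2}\|\nabla f_m\|_2^2,\qquad\bigl(\eps_m^{-1}\|Y_m\|_\E\bigr)^{1/2}
\]
is at most $Cr^{5/3}[p]^{-4}$. The sum of $(\alpha/r)^2r^{5/3}[p]^{-4}$ over $r$ and $p$ is $O(\alpha^2)$. Therefore
\begin{equation}\label{budget:eq}
\sum_m\Bigl(\eps_m\|X_m\|_\E+\eps_m^{-2}\|\nabla f_m\|_2^2+\bigl(\eps_m^{-1}\|Y_m\|_\E\bigr)^{1/2}\Bigr)\le C\alpha^2 .
\end{equation}
By \eqref{coeff:eq} we can also choose a finite set $\mathcal M$ of indices such that
\begin{equation}\label{tail:eq}
\sum_{m\notin\mathcal M}\|X_m\|_\E\|Y_m\|_\E\le1 .
\end{equation}

We localise $\rho$ with the functions \eqref{partition:eq} and perform the following measurements on the resulting state.
\begin{itemize}
\item[(a)] For every $c\in\CC_0$ and every $s$, we measure the number $n_{c,s}$ of particles of species $s$ with label $c$.
\item[(b)] For every $s$, we measure the number $N_{1,s}$ of particles of species $s$ with label $1$.
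\item[(c)] For every $m\in\mathcal M$, we measure $Y_m$ approximately. The outcome is an integer $y_m$, and the measurement operator is $\theta(Y_m/\eps_m-y_m)$, see \eqref{theta:eq}.
\end{itemize}
All the measurement operators are functions of the positions and the labels. Hence the total outcome $z$ is a discrete random variable on an extension of the probability space of Section \ref{coulomb:sect}. We write $\E_z$ for the conditional expectation given $z$. By the support property of $\theta$,
\begin{equation}\label{precision:eq}
|Y_m-\E_zY_m|\le2\eps_m,\qquad|y_m|\le4|Y_m|/\eps_m,\qquad m\in\mathcal M .
\end{equation}

Let $\rho_{1,z}$ and $\rho_{2,z}$ be the marginals, for the labels $1$ and $2$, of the state after the measurement with outcome $z$. In these states the positions have their conditional laws given $z$. Averaging over $z$ we get
\begin{equation}\label{average:eq}
\E\rho_{1,z}=\sum_yM_y\rho_1M_y,\quad M_y:=\prod_{m\in\mathcal M}\theta(Y_m/\eps_m-y_m),\qquad\E\rho_{2,z}=\rho_2 .
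\end{equation}

Next we replace the particles with labels in $\CC_0$. Put
\[
\phi_c(x):=(8/a)^{3/2}\prod_{i=1}^3\theta\bigl(8(x_i-c_i)/a\bigr).
\]
By \eqref{theta:eq} the orbitals $\phi_c(x)e^{i\xi\cdot(x-c)}$, $\xi\in(16\pi/a)\Z^3$, are orthonormal. They all have the density $\phi_c^2$. The supports of the functions $\phi_c$, $c\in\CC_0$, are at distance greater than $1/10$ from each other and from $\supp J_1\cup\supp J_2$.

Let $\tau_z$ be the pure state with $n_{c,s}$ particles of species $s$ in each cell $c\in\CC_0$, placed as follows. Fermions occupy the orbitals with the smallest $|\xi|$, and bosons occupy $\phi_c$. The mean charge density of $\tau_z$ is
\[
\tilde\nu:=\sum_{c\in\CC_0}q_c\phi_c^2,\qquad q_c:=\sum_se_sn_{c,s}=\nu_c(1).
\]
By Lemma \ref{cell:lem}, $\E q_c^2\le C$. The trial states are
\[
\omega_z:=\rho_{1,z}\otimes\rho_{2,z}\otimes\tau_z .
\]
The three factors live over disjoint subsets of $\T$, so $\omega_z$ is a state on $\CF(\gh)$. Thanks to (a) and (b), each factor has definite particle numbers, and these add up to $N_s$. Thus $\omega_z$ is admissible in the variational principle for $\rho$.

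\subsection{Entropy and kinetic energy}

\begin{lem}\label{trialS:lem}
$\E S(\omega_z)\ge S(\rho_1)+S(\rho_2)-C\alpha^2$.
\end{lem}

\begin{proof}
By \eqref{average:eq} and Proposition \ref{entropy:prop}(2),(3),
\[
\E S(\omega_z)=\E S(\rho_{1,z})+\E S(\rho_{2,z})\ge S(\rho_1)+S(\rho_2)-2\sh(z).
\]
The entropy $\sh(z)$ is at most the sum of the entropies of the components of $z$, and we estimate these by \eqref{shannon:eq}. Since $\E n_{c,s}\le C$, the outcomes (a) contribute at most $C\#\CC_0\le C\alpha^2$. The outcomes (b) contribute at most $C\alpha^{3/2}$. The outcomes (c) contribute at most $C\alpha^2$, by \eqref{precision:eq} and \eqref{budget:eq}.
\end{proof}

\begin{lem}\label{trialK:lem}
$\E\lu K\ru_{\omega_z}\le\lu K\ru+C\alpha^2$.
\end{lem}

\begin{proof}
Since $\sum_yM_y^2=1$, the IMS formula shows that the measurement (c) increases the kinetic energy of $\rho_1$ by the expectation of $\sum_j(2m_j)^{-1}\sum_y|\nabla_jM_y|^2$. The identity $\sum_n\theta(t-n)\theta'(t-n)=0$ removes the cross terms between different $m$, so that
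\[
\sum_y|\nabla_jM_y|^2\le C\sum_{m\in\mathcal M}\eps_m^{-2}|\nabla f_m(x_j)|^2 .
\]
The particle density of $\rho_1$ is bounded. Hence the increase is at most $C\alpha^2$, by \eqref{budget:eq}.

In $\tau_z$ the particles of species $s$ in the cell $c$ have kinetic energy at most $Cn_{c,s}^{5/3}$ if they are fermions, and at most $Cn_{c,s}$ if they are bosons. On the other hand, $n$ identical fermions confined to $\frac32Q_c$ have kinetic energy at least a constant times $n^{5/3}$. So for fermions $\E n_{c,s}^{5/3}\le C\lu K\ru_{\rho_{j_c}}\le C$, by \eqref{ims:eq}. Thus $\E\lu K\ru_{\tau_z}\le C\alpha^2$, and the claim follows from \eqref{cutK:eq}.
\end{proof}

\subsection{Interaction energy}

\begin{lem}\label{trialW:lem}
$\E\lu W\ru_{\omega_z}\le\lu W\ru+C\alpha^2$.
\end{lem}

\begin{proof}
\underline{Step 1: decomposition.}
We have $\lu W\ru_{\tau_z}\le\frac12D(\tilde\nu,\tilde\nu)$. Indeed, for fermions we drop the exchange energy, and for bosons we use $n(n-1)\le n^2$ and $D\ge0$.

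The factors of $\omega_z$ have disjoint supports, so they interact only through their mean charge densities $\E_z\nu_1$, $\E_z\nu_2$ and $\tilde\nu$. Their mutual distances exceed the range of $G_0$, so in these interactions $D=D_\infty$. Let $W[\nu_\ell]$ denote the pair energy of the particles with label $\ell$. Since $\tilde\nu$ is a function of $z$, we obtain
\begin{align*}
\E\lu W\ru_{\omega_z}\le\E\Bigl(&W[\nu_1]+W[\nu_2]+D_\infty(\E_z\nu_1,\E_z\nu_2)\\
&+D_\infty(\nu_1+\nu_2,\tilde\nu)+\tfrac12D(\tilde\nu,\tilde\nu)\Bigr).
\end{align*}
Put $\lambda:=\tilde\nu-\nu_0$, so that $\nu_1+\nu_2+\tilde\nu=\nu+\lambda$. By \eqref{self:eq},
\begin{equation}\label{decomp:eq}
\E\lu W\ru_{\omega_z}-\lu W\ru\le R_0+R_1+R_2+R_3,
\end{equation}
where
\begin{align*}
R_0&:=\E\bigl(W_0[\nu_1]+W_0[\nu_2]\bigr)-\lu W_0\ru,\\
R_1&:=\E D_\infty(\nu,\lambda)+\tfrac12\E D_\infty(\lambda,\lambda),\\
R_2&:=\E D_\infty(\E_z\nu_1,\E_z\nu_2)-\E D_\infty(\nu_1,\nu_2),\\
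R_3&:=\tfrac12\E D_0(\tilde\nu,\tilde\nu)+\tfrac12G_\infty(0)\sum_{c\in\CC_0}\sum_se_s^2\,\E n_{c,s}.
\end{align*}
As $D_0(\tilde\nu,\tilde\nu)\le C\sum_cq_c^2$, we have $R_3\le C\alpha^2$.

\underline{Step 2: the short-range term $R_0$.}
Put $v:=\sum_{c\in\CC_0}j_c^2$ and $u:=1-v=J_1^2+J_2^2$. Particles with labels $1$ and $2$ do not interact through $G_0$. Hence
\[
R_0=\Bigl\lu\sum_{i<j}e_ie_j\bigl(u(x_i)u(x_j)-1\bigr)G_0(x_i-x_j)\Bigr\ru .
\]
By translation invariance we may replace $u(x_i)u(x_j)-1$ by its average over all translations. This average equals $-L^{-3}\bigl(g_0+g(x_i-x_j)\bigr)$, where
\[
g_0:=\int_\T(1-u^2),\qquad g(w):=\tfrac12\|v(\cdot+w)-v\|_2^2 .
\]
The function $v$ has bounded derivatives of all orders, and its support has volume at most $C\alpha^2$. So $0\le g_0\le C\alpha^2$ and $|\partial^\beta g|\le C_\beta\alpha^2$. Also $g(0)=0$ and $\nabla g(0)=0$.

It follows that $F:=gG_0$ is continuous and supported in $|w|\le1/10$, with $F(0)=0$ and
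\[
|\partial^\beta F(w)|\le C_\beta\alpha^2|w|^{1-|\beta|}.
\]
We split the Fourier integral smoothly at $|w|=1/|k|$ and integrate by parts five times in the outer region. This gives $|\hat F(k)|\le C\alpha^2(1+|k|)^{-4}$. Since $F(0)=0$, the terms with $i=j$ can be added freely, and
\[
R_0=-g_0L^{-3}\lu W_0\ru-\tfrac12\sum_k\hat F(k)\sm(k).
\]
By \eqref{W0:eq} and \eqref{apriori:eq}, $|R_0|\le C\alpha^2$.

\underline{Step 3: the dipole layer $R_1$.}
Write $\lambda=\sum_{c\in\CC_0}\lambda_c$ with $\lambda_c:=q_c\phi_c^2-\nu_c$. Each $\lambda_c$ is supported in $\frac32Q_c$ and has total charge zero. By Lemma \ref{cell:lem}, $\E|\hat\lambda_c(k)|^2\le C(1+|k|^2)^2$. Hence the variable
\[
\Xi^2:=\sum_{c\in\CC_0}\|\lambda_c\|^2_{H^{-4}(\T)}=\sum_{c\in\CC_0}L^{-3}\sum_k\frac{|\hat\lambda_c(k)|^2}{(1+|k|^2)^4}
\]
satisfies $\E\Xi^2\le C\alpha^2$.

Let $f$ be smooth. In $\lambda_c(f)$ we may subtract from $f$ its mean over $2Q_c$, and then multiply by a cut-off function supported in $2Q_c$. The Poincar\'e and Cauchy--Schwarz inequalities give
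\begin{equation}\label{dipole:eq}
|\lambda(f)|\le C\,\Xi\Bigl(\sum_{c\in\CC_0}\|\nabla f\|^2_{H^3(2Q_c)}\Bigr)^{1/2}.
\end{equation}

First take $f=G_\infty*\nu$. By \eqref{field:eq} with $r=1$, the sum in \eqref{dipole:eq} has expectation at most $C\alpha^2$. Thus $\E|D_\infty(\nu,\lambda)|\le C\alpha^2$.

Next take $f$ with $\hat f=|\hat G_\infty|\hat\lambda$. Then
\[
\lambda(f)=L^{-3}\sum_{k\ne0}|\hat G_\infty(k)|\,|\hat\lambda(k)|^2\ge|D_\infty(\lambda,\lambda)|.
\]
Since $|k|^2(1+|k|^2)^3|\hat G_\infty(k)|\le C$, we have $\|\nabla f\|^2_{H^3(\T)}\le C\lambda(f)$. The cubes $2Q_c$ have bounded overlap, so \eqref{dipole:eq} implies $\lambda(f)\le C\Xi^2$. Altogether, $|R_1|\le C\alpha^2$.

\underline{Step 4: the decoupling term $R_2$.}
Since $\E_z\nu_1$ is a function of $z$,
\[
R_2=-\E\bigl[(\nu_1-\E_z\nu_1)(G_\infty*\nu_2)\bigr].
\]
The measure $\nu_1-\E_z\nu_1$ is supported in $A$, so we can substitute \eqref{expansion:eq}. Its total charge is zero because of the measurement (b), so $X_*$ drops out. Hence
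\[
R_2=-\sum_m\E\bigl[X_m(Y_m-\E_zY_m)\bigr].
\]
By \eqref{precision:eq}, \eqref{tail:eq} and \eqref{budget:eq},
\[
|R_2|\le2\sum_{m\in\mathcal M}\eps_m\|X_m\|_\E+\sum_{m\notin\mathcal M}\|X_m\|_\E\|Y_m\|_\E\le C\alpha^2 .
\]
In view of \eqref{decomp:eq}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coulomb:thm}]
By Lemma \ref{apriori:lem} we may use \eqref{cutS:eq}. Together with Lemma \ref{trialS:lem} and Proposition \ref{entropy:prop}(4) it gives
\[
\EE(T;A)\le\E S(\omega_z)-S(\rho)+C\alpha^2\le T^{-1}\bigl(\E\lu H\ru_{\omega_z}-\lu H\ru\bigr)+C\alpha^2 .
\]
By Lemmas \ref{trialK:lem} and \ref{trialW:lem}, the right-hand side is at most $CT^{-1}\alpha^2$.
\end{proof}

\section{Proof of Theorem \ref{lower:thm}}\label{lower:sect}

A state of finite kinetic energy is coherent over short distances, and in particular across $\partial A$. The next lemma shows that separable states have such coherence at many places at once only with exponentially small probability. Related bounds for Majorana operators appear in \cite{HO}.

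Let $\phi_1,\dots,\phi_n\in\gh_1$ and $\phi_1',\dots,\phi_n'\in\gh_2$ be orthonormal orbitals of one fermionic species. With the annihilation and creation operators $\mathsf a$, $\mathsf a^*$, define
\[
\xi_l:=\mathsf a(\phi_l)+\mathsf a^*(\phi_l),\qquad\xi_l':=i\bigl(\mathsf a^*(\phi_l')-\mathsf a(\phi_l')\bigr),\qquad X:=\sum_{l=1}^ni\xi_l\xi_l' .
\]
The $2n$ operators $\xi_l,\xi_l'$ are self-adjoint, anticommute pairwise and have square one.

\begin{lem}\label{majorana:lem}
For every separable state $\sigma$ and every $t\in\R$,
\[
\lu e^{tX}\ru_\sigma\le(\cosh2t)^{n/2}\le e^{nt^2}.
\]
\end{lem}

\begin{proof}
It suffices to consider a product $\sigma_1\otimes\sigma_2$ of even states on the finite-dimensional algebras of the modes involved. Let $Y$ be the partial expectation of $e^{tX}$ in the state $\sigma_2$. It is a positive operator on the first system, and $\lu e^{tX}\ru_\sigma\le\|Y\|$.

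Introduce $M$ copies of the second system, each in the state $\sigma_2$. Put $x_{l,k}:=i\xi_l\xi_l'^{(k)}$ and $X^{(k)}:=\sum_lx_{l,k}$, where $k$ numbers the copies. As $\sigma_2$ is even, the partial expectation over one copy is a contraction, and it commutes with multiplication by operators of the remaining systems. Taking these expectations one after another, we map $e^{tX^{(1)}}\cdots e^{tX^{(M)}}$ to $Y^M$. Operators $x_{l,k}$ with different $l$ commute. Hence
\[
\|Y\|^M\le\prod_{l=1}^n\|P_l\|,\qquad P_l:=e^{tx_{l,1}}\cdots e^{tx_{l,M}} .
\]
For fixed $l$ the operators $x_{l,k}$ are self-adjoint, anticommute pairwise and have square one. If $x^2=1$, $w$ anticommutes with $x$, and $\lambda$ is a number, then
\[
e^{tx}(\lambda+w)e^{tx}=\lambda\cosh2t+\lambda x\sinh2t+w .
\]
By induction, $P_lP_l^*=(\cosh2t)^M+w$, where $w$ is a real linear combination of the $x_{l,k}$. The spectrum of $w$ is symmetric and $P_lP_l^*\ge0$. Therefore $\|P_l\|^2\le2(\cosh2t)^M$, and $\|Y\|\le(2^{1/M}\cosh2t)^{n/2}$. It remains to let $M\to\infty$.
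\end{proof}

\begin{lem}\label{balls:lem}
Under the conditions of Theorem \ref{lower:thm} there is a constant $\eps_0>0$ with the following property. Let $A_1,A_2\subset\T$ be disjoint. Suppose that $B_1,\dots,B_n\subset A_1$ and $B_1',\dots,B_n'\subset A_2$ are pairwise disjoint balls of equal volume $V$, and that each $B_l\cup B_l'$ has diameter at most $\eps_0$. Then, for every state $\sigma$ that is separable with respect to $A_1$ and $A_2$,
\[
S(\rho_{A_1\cup A_2}\,\|\,\sigma)\ge n\varrho_1^2V^2/4 .
\]
\end{lem}

\begin{proof}
Let $\gamma(x-y)$ be the kernel of the one-particle density matrix of the given fermionic species. Then $\gamma(0)\ge\varrho_1$ and $\hat\gamma\ge0$. Since $\se(\rho)\le C$,
\[
\gamma(0)-\operatorname{Re}\gamma(w)=L^{-d}\sum_k\bigl(1-\cos(k\cdot w)\bigr)\hat\gamma(k)\le C|w|^2 .
\]
Choose $\eps_0$ so that $\operatorname{Re}\gamma(w)\ge\varrho_1/2$ for $|w|\le\eps_0$. Let $\phi_l$, $\phi_l'$ be the normalised indicator functions of $B_l$, $B_l'$. Then
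\[
\lu X\ru=2\sum_l\operatorname{Re}\lu\mathsf a^*(\phi_l)\mathsf a(\phi_l')\ru\ge n\varrho_1V .
\]
Relative entropy does not increase under the measurement of $X$. By the classical variational inequality and Lemma \ref{majorana:lem},
\[
S(\rho_{A_1\cup A_2}\,\|\,\sigma)\ge t\lu X\ru-\log\lu e^{tX}\ru_\sigma\ge tn\varrho_1V-nt^2 .
\]
Take $t=\varrho_1V/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower:thm}]
Near some boundary point $\Lambda$ is the region above a Lipschitz graph. Along the dilated graph we can place $n\ge c\alpha^{d-1}$ pairs of balls as in Lemma \ref{balls:lem}, with $A_1=A$, $A_2=A^c$ and a radius independent of $\alpha$.
\end{proof}

\section{Local entropy and the thermodynamic limit}\label{local:sect}

In this section either Condition \ref{short:cond} or Condition \ref{coulomb:cond} is assumed. Let $s_L:=L^{-d}S(\rho)$ be the entropy density. The first result is an interacting counterpart of the bound on the local entropy in \cite[Theorem 10.1]{LSS17}.

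\begin{thm}\label{local:thm}
$0\le S(\rho_{\alpha\Lambda})-s_L\alpha^d|\Lambda|\le CT^{-1}\alpha^{d-1}$.
\end{thm}

\begin{proof}
We have
\[
\EE(T;A)=\bigl(S(\rho_A)-s_L|A|\bigr)+\bigl(S(\rho_{A^c})-s_L|A^c|\bigr).
\]
By Theorems \ref{short:thm} and \ref{coulomb:thm}, it is enough to show that $S(\rho_B)\ge s_L|B|$ for every $B\subset\T$ whose boundary has measure zero.

Suppose first that $B$ is a union of cubes of a regular grid on $\T$. Order all the cubes of the grid. For a cube $Q$ let $s(Q)$ be its conditional entropy given all the preceding cubes, so that $\sum_Qs(Q)=S(\rho)$. By strong subadditivity, $S(\rho_{B'})\ge\sum_{Q\subset B'}s(Q)$ for every grid translate $B'$ of $B$. Averaging over these translates gives the claim.

A general $B$ differs from such a union by a set $E$ of arbitrarily small measure. By Proposition \ref{entropy:prop}(1), it remains to note that $S(\rho_E)\le\tr\eta(\chi_E\gamma\chi_E)\to0$ as $|E|\to0$. This follows by dominated convergence. Indeed, the eigenvalues of $\chi_E\gamma\chi_E$ tend to zero and do not exceed those of $\gamma$, and $\tr\eta(\gamma)<\infty$ by Lemma \ref{local:lem}.
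\end{proof}

Now fix $T$ and let $L\to\infty$. For a rectangular box $B$, the states $\rho_B$ have bounded expectation of the second quantisation of $1-\Delta_B$, where $\Delta_B$ is the Neumann Laplacian. This operator has a finite partition function at every temperature. Hence the states $\rho_B$ lie in a set that is compact in the trace norm and on which the entropy is continuous, see \cite{We}.

By a diagonal argument, there is therefore a subsequence along which $s_L\to s$ and $\rho_B\to\rho_B^\infty$ for all boxes, together with the entropies. Here $\rho^\infty$ is a translation-invariant state of the infinite system, and we call it a \textit{limit state}. Theorem \ref{local:thm} passes to the limit for boxes, so $s$ is the entropy density of $\rho^\infty$.

Fix an orthonormal frame in $\R^d$. Let $B(w,b)$ be a box with side $w$ in the first direction and side $b$ in the others. The entropy per unit area of a slab of width $w$ is
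\begin{equation}\label{slab:eq}
\mathsf s(w):=\lim_{b\to\infty}b^{1-d}S(\rho^\infty_{B(w,b)})=\inf_{b>0}b^{1-d}S(\rho^\infty_{B(w,b)}).
\end{equation}
The limit exists and equals the infimum by subadditivity and Lemma \ref{local:lem}. For $d=1$, $\mathsf s(w)$ is simply the entropy of an interval of length $w$.

\begin{thm}\label{slab:thm}
For every limit state and every frame there is a number $\mathcal B$ with $0\le\mathcal B\le CT^{-1}$ such that
\[
\mathsf s(w)=sw+\mathcal B+o(1),\qquad w\to\infty .
\]
The EE per unit area between two adjacent slabs, $2\mathsf s(w)-\mathsf s(2w)$, converges to $\mathcal B$. If some fermionic species has density at least $\varrho_1>0$ along the subsequence, then $\mathcal B\ge c$.
\end{thm}

\begin{proof}
Put $f(w):=\mathsf s(w)-sw$. By the proof of Theorem \ref{local:thm}, $f\ge0$. Taking $b=w$ in the infimum \eqref{slab:eq} and applying Theorem \ref{local:thm} to a cube, we get $f(w)\le CT^{-1}$ for $w\ge1$.

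Strong subadditivity for two overlapping slabs gives $f(w-h)+f(w+h)\le2f(w)$ for $0<h<w$. Being non-negative, $f$ is therefore concave on $(0,\infty)$, and hence non-decreasing. Thus $f(w)$ has a limit $\mathcal B\le CT^{-1}$, and
\[
2\mathsf s(w)-\mathsf s(2w)=2f(w)-f(2w)\to\mathcal B .
\]
For $w,b\ge1$, Lemma \ref{balls:lem} shows that the mutual information of two boxes $B(w,b)$ that share a face orthogonal to the first direction is at least $cb^{d-1}$. Letting $L\to\infty$ and then $b\to\infty$, we obtain $2\mathsf s(w)-\mathsf s(2w)\ge c$.
\end{proof}

For $d\ge2$ and a bounded region $\Lambda$ we do not prove that $\alpha^{1-d}\EE(T;\alpha\Lambda)$ converges.

\appendix

\section{Stability of matter on the torus}

The following form of the stability of matter retains a part of the field energy. The proof combines known tools: the decomposition of Fefferman and de la Llave \cite{FL}, a nearest-neighbour bound of Baxter's type \cite{Bax}, the splitting of particles of L\'evy-Leblond \cite{Lev}, and the Lieb--Thirring inequality \cite{LT}. We include it because the periodic version is needed.

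\begin{prop}\label{stab:prop}
Under Condition \ref{coulomb:cond}, for every $\eps>0$,
\[
W\ge cL^{-3}\sum_{k\ne0}\Gamma(k)|\hat\nu(k)|^2-\eps K-C_\eps L^3
\]
in the sense of quadratic forms, with $c$ independent of $\eps$.
\end{prop}

\begin{proof}
Let $\chi_r$ be the indicator function of the ball $B(0,r)\subset\R^3$. Then
\[
\frac1{|x|}=\frac1\pi\int_0^\infty(\chi_r*\chi_r)(x)\,\frac{dr}{r^5}.
\]
Let $G_<$ be the part of this integral with $r\le1$, viewed as a function on $\T$. Then $G=G_<+G_>-L^{-3}\int G_<$, where $G_>$ has mean zero and, for $k\ne0$,
\[
\hat G_>(k)=\frac{16\pi}{|k|^2}\int_{|k|}^\infty(\sin t-t\cos t)^2\,\frac{dt}{t^5},\qquad c\,\Gamma(k)\le\hat G_>(k)\le C\,\Gamma(k).
\]
In particular $G_>(0)\le C$. As $N\le CL^3$, the terms $G_>$ and $-L^{-3}\int G_<$ together contribute at least $cL^{-3}\sum_{k\ne0}\Gamma(k)|\hat\nu(k)|^2-CL^3$ to $W$.

The contribution of $G_<$ equals
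\[
W_<=\frac1\pi\int_0^1\frac{dr}{r^5}\int_\T w(x,r)\,dx,
\]
where $w(x,r)$ is the sum of $e_ie_j$ over the pairs of particles in $B(x,r)$. Suppose that this ball contains $n$ particles, $n_-$ of them negative, with total charge $q$. If $n\le1$ or $n_-=0$, then $w\ge0$. Otherwise, with $e_*:=\max_s|e_s|$,
\[
2w=q^2-\sum e_i^2\ge q^2-e_*(q+2e_*n_-)\ge-3e_*^2n_- .
\]
Let $d_i$ be the distance from the $i$-th particle to its nearest neighbour, and let $U(t):=t^{-1}\chi_{(0,2)}(t)$. A ball of radius $r$ can contain this particle and another one only if $d_i<2r$. Therefore
\[
W_<\ge-C\sum_{i:\,e_i<0}U(d_i).
\]

Fix a species with negative charge. Let $I$ be a random set of its particles that includes each one independently with probability $1/2$. Put
\[
V_I(x):=U\bigl(\dist(x,\{x_j:j\notin I\})\bigr),
\]
where $j$ runs over the particles of all species. With probability at least $1/4$, a given particle of the fixed species belongs to $I$ and its nearest neighbour does not. So the sum of $U(d_i)$ over this species is at most four times the average of $\sum_{i\in I}V_I(x_i)$. Note that $\int_\T V_I^{5/2}\le CN$.

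Now freeze the particles outside $I$. The wave function is antisymmetric in the remaining variables. Let $\gamma$ be its one-particle density matrix and $\varrho$ its density. The Lieb--Thirring inequality in $\R^3$, applied to each $j_c\gamma j_c$ and summed over the cells, gives $\int_\T\varrho^{5/3}\le C\tr(1-\Delta)\gamma$. By Young's inequality,
\[
\sum_{i\in I}V_I(x_i)\le\eps\sum_{i\in I}(1-\Delta_i)+C_\eps N .
\]
Averaging over $I$, summing over the negative species and adjusting $\eps$, we get $W_<\ge-\eps K-C_\eps L^3$.
\end{proof}

\end{document}
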